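\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\cO{\mathcal O}
\def\cV{\mathcal V}
\def\om{\omega}
\def\Om{\Omega}
\def\Si{\Sigma}
\def\lra{\longrightarrow}
\def\PD{\operatorname{PD}}
\def\SL{\operatorname{SL}}
\def\Sp{\operatorname{Sp}}
\def\tr{\operatorname{tr}}

\begin{document}
\title{Universality of symplectic log Calabi-Yau pairs\\ and failure of Shokurov's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The topology of an anticanonical normal crossings divisor in a projective manifold is severely restricted. We show that the symplectic situation is the opposite: every finite simplicial complex of dimension $d$ is the dual complex of an anticanonical simple normal crossings divisor in a closed symplectic manifold of real dimension $8d+16$. We also show that the connectedness principle and uniruledness fail for symplectic log Calabi-Yau pairs in every even dimension at least $8$, even when the boundary is maximal. Shokurov's bound on the number of boundary components fails by an arbitrarily large amount in every even dimension at least $10$. Real dimension $6$ is not settled.
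\end{abstract}
\tableofcontents

\section{Introduction}
Pairs $(X,D)$ in which $D$ is an anticanonical simple normal crossings (or \textbf{SNC}) divisor are basic objects of birational geometry and mirror symmetry. Farajzadeh-Tehrani, McLean, and Zinger \cite{FMZ1,FMZ2} defined SNC divisors $D=D_1\cup\dots\cup D_N$ in a symplectic manifold $(X,\om)$, together with a logarithmic tangent bundle satisfying
\begin{equation}\label{c1_e}
c_1\big(TX(-\log D)\big)=c_1(TX)-\sum_{i=1}^N\PD(D_i)\in H^2(X,\Z).
\end{equation}
We call $(X,D,\om)$ a \textbf{symplectic log Calabi-Yau pair} if $X$ is closed and connected, $D\neq\emptyset$, and the class (\ref{c1_e}) is zero. The submanifolds $D_i$ are always connected and are called the \textbf{irreducible components} of $D$. We write $\dim_\R X=2n$.

\subsection{Log Calabi-Yau pairs}
Suppose $X$ is a projective manifold and $D\ne\emptyset$ is an SNC divisor with $K_X+D\sim0$. Then the following statements hold.
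\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item The dual complex of $D$ is equidimensional and has no rational cohomology in degrees strictly between $0$ and its dimension. It is conjectured to be a finite quotient of a sphere; see Koll\'ar-Xu \cite{KX}.
\item The divisor $D$ has at most two connected components \cite{KK}. This is the Calabi-Yau case of the Koll\'ar-Shokurov connectedness principle.
\item The manifold $X$ is uniruled \cite{MM}.
\item The number of irreducible components satisfies $N\le n+\rho(X)\le n+b_2(X)$, where $\rho$ is the Picard number. This was conjectured by Shokurov; see \cite{BMSZ} for the proof.
\end{enumerate}
Each of these has a meaning in symplectic topology. A symplectic manifold is \textbf{uniruled} if some genus $0$ Gromov-Witten invariant in a nonzero class with a point insertion is nonzero. In that case, for every tame $J$, every point lies on a non-constant $J$-holomorphic sphere. We consider the following problem.

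\medskip\noindent
($\star$) \textit{Which complexes are dual complexes of symplectic log Calabi-Yau pairs? Do such pairs satisfy} (B), (C), \textit{and} $N\le n+b_2(X)$?
\medskip

In real dimension $4$, Seiberg-Witten theory brings the symplectic picture close to the algebraic one. Since $c_1(TX)\cdot[\om]>0$, the manifold $X$ is a blowup of a rational or ruled surface \cite{Liu,OO}. Li and Mak \cite{LM} proved that pairs with connected $D$ are deformation equivalent to K\"ahler pairs. We know of no printed conjecture for $n\ge3$. In this paper, we answer the first question of $(\star)$ completely and the others negatively.

\subsection{Main results}
\begin{theorem}\label{Universal_thm}
Let $K$ be a non-empty finite simplicial complex of dimension $d$. For every $n\ge4d+8$, there is a symplectic log Calabi-Yau pair $(X,D,\om)$ of real dimension $2n$ such that the dual complex of $D$ is isomorphic to $K$ and $[\om]$ vanishes on $\pi_2(X)$.
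\end{theorem}

The theorem prescribes the complex itself, not only its homotopy type, and the dimension of $X$ does not depend on the number of vertices. For example, every finitely presented group is the fundamental group of a dual complex in real dimension $32$. None of these manifolds contains a non-constant holomorphic sphere, for any tame $J$.

A pair has \textbf{maximal boundary} if $D$ has a zero-dimensional stratum. This is the case of interest in mirror symmetry. The pairs built for Theorem~\ref{Universal_thm} are not of this type, but those below with $\ell>0$ are.

\begin{theorem}\label{Connected_thm}
Let $n\ge4$ and $k,\ell\ge0$ with $k+\ell\ge1$. There is a symplectic log Calabi-Yau pair $(X,D,\om)$ of real dimension $2n$ such that
\begin{enumerate}[label=$(\arabic*)$,leftmargin=*]
\item $D$ has $k+\ell$ connected components; $k$ of them are smooth tori, and the dual complex of each of the other $\ell$ is a triangulated torus $T^{n-1}$;
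\item $X$ is not uniruled, and it is aspherical if $\ell=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Shokurov_thm}
For every $n\ge5$, there are symplectic log Calabi-Yau pairs of real dimension $2n$ with $b_2(X)\le46$ and arbitrarily many irreducible components. If $n\ge6$, the divisor can be taken to be connected.
\end{theorem}

We do not know whether (A)--(D) hold in real dimension $6$, or whether $N\le n+b_2(X)$ holds in real dimension $8$. All of our examples have infinite fundamental group, so they leave the simply connected case open as well.

\subsection{The method and earlier work}
The closest earlier work is that of Wu \cite{Wu}. In response to a question in \cite{BDPP}, Wu used torus bundles over a surface to construct aspherical symplectic manifolds with $c_1\cdot[\om]^{n-1}>0$ for $n\ge5$. Their first Chern class is pulled back from the base, so it is dual to a union of fibers. Thus the case $n\ge5$, $\ell=0$ of Theorem~\ref{Connected_thm} is implicit in \cite{Wu} for suitable $k$. So is the idea that a torus bundle can increase $c_1$, which we use throughout.

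To prove Theorem~\ref{Universal_thm}, we start from a projective pair with the desired dual complex and no control on its log tangent bundle. We pass to finite covers that keep every stratum connected and move the first Chern class of the log tangent bundle into the span of classes pulled back from curves. A flat torus bundle then cancels this class. A single $T^6$ for each curve suffices, because the genus of the curve is at our disposal. This is why the dimension depends only on $d$.

Section~\ref{Review_s} collects the definitions and two standard constructions of symplectic forms. The flat bundles are built in Section~\ref{Flat_s}. The three theorems are proved in Sections~\ref{Universal_s}, \ref{Degenerate_s}, and \ref{Kummer_s}.

\section{Divisors and fibrations; preliminaries}\label{Review_s}
\subsection{SNC divisors}
For $I\subset\{1,\dots,N\}$, let $D_I=\bigcap_{i\in I}D_i$, with $D_\emptyset=X$.

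\begin{definition}[\cite{FMZ1}]
An \textbf{SNC symplectic divisor} is a finite transverse union of closed symplectic submanifolds $D_i$ of real codimension $2$ such that each $D_I$ is symplectic and its symplectic orientation agrees with its orientation as an intersection.
\end{definition}

The \textbf{dual complex} of $D$ has one $(|I|-1)$-simplex for each connected component of each $D_I$ with $I\neq\emptyset$, attached according to the inclusions. If all non-empty $D_I$ are connected, it is the simplicial complex $\{I\neq\emptyset\colon D_I\ne\emptyset\}$.

Suppose $J$ is tamed by $\om$ and the $D_i$ are transverse and $J$-holomorphic. Then each $D_I$ is $J$-holomorphic, hence symplectic, and both orientations are the complex one. So $D$ is an SNC symplectic divisor. All of our divisors arise in this way.

\subsection{Flat torus bundles}
Let $(V,\Om)$ be a symplectic vector space and $\Lambda\subset V$ a lattice. Let $Y$ be a closed connected manifold and $\rho\colon\pi_1(Y)\to\Sp(V,\Om)$ a homomorphism whose image preserves $\Lambda$. We call $\cV=\widetilde Y\times_\rho V$ a \textbf{flat lattice bundle}. It is \textbf{unimodular} if $\Om|_\Lambda$ is integral with determinant $1$. The associated torus bundle is
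$$
\pi\colon T(\cV)=\widetilde Y\times_\rho(V/\Lambda)\lra Y.
$$
The constant form $\Om$ descends to a closed $2$-form on $T(\cV)$, which we also denote by $\Om$.

\begin{lemma}\label{Torus_lmm}
Let $\om_Y$ be a K\"ahler form on a complex manifold $Y$ as above, and let $E\subset Y$ be a complex SNC divisor, possibly empty. Then $\om=\pi^*\om_Y+\Om$ is a symplectic form on $X=T(\cV)$, and $D=\pi^{-1}(E)$ is an SNC symplectic divisor with the same dual complex as $E$. Moreover,
\begin{equation}\label{Torus_e}
c_1\big(TX(-\log D)\big)=\pi^*\big(c_1(\cV)-c_1(K_Y+E)\big).
\end{equation}
If $[\om_Y]$ vanishes on $\pi_2(Y)$, then $[\om]$ vanishes on $\pi_2(X)$.
\end{lemma}

\begin{proof}
The flat connection gives a symplectic splitting $TX=\pi^*TY\oplus\pi^*\cV$. Choose an $\Om$-compatible complex structure $J_\cV$ on $\cV$, not necessarily flat. Then
\begin{equation}\label{J_e}
J=J_Y\oplus J_\cV
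\end{equation}
is $\om$-compatible and $\pi$ is a $J$-holomorphic submersion with connected fibers. This gives the statements about $D$ and (\ref{Torus_e}). The universal cover of $X$ is $\widetilde Y\times V$, on which $\Om$ is exact. This gives the last statement.
\end{proof}

\subsection{Symplectic forms on fibrations}
The next lemma is the construction of Thurston \cite{Th}, in the form given by Gompf \cite{Go}.

\begin{lemma}\label{Thurston_lmm}
Let $(X,J)$ be a closed almost complex manifold and $\pi\colon X\to\Si$ a $J$-holomorphic map to a closed Riemann surface with area form $\om_\Si$.
\begin{enumerate}[label=$(\arabic*)$,leftmargin=*]
\item If a closed $2$-form $\eta$ tames $J$ on $\ker d\pi$, then $\eta+C\pi^*\om_\Si$ tames $J$ for all large $C$.
\item Such an $\eta$ exists if $\pi$ is a fiber bundle and some $a\in H^2(X,\R)$ restricts on every fiber to the class of a taming form.
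\end{enumerate}
\end{lemma}

\begin{proof}
(1) On the unit sphere bundle of $X$, the function $\pi^*\om_\Si(v,Jv)$ is non-negative, and $\eta(v,Jv)$ is positive on its zero set. The claim follows by compactness.

(2) Let $\zeta$ represent $a$. Taming is an open condition, so $\Si$ is covered by discs $U_i$ with $1$-forms $\beta_i$ on $\pi^{-1}(U_i)$ such that $\zeta+d\beta_i$ tames $J$ on the fibers. Let $\{\chi_i\}$ be a partition of unity on $\Si$ subordinate to this cover. On each fiber, the form $\eta=\zeta+d\sum\chi_i\beta_i$ restricts to $\sum\chi_i(\zeta+d\beta_i)$.
\end{proof}

\section{Flat bundles of maximal degree}\label{Flat_s}
Let $\Si_g$ be the closed oriented surface of genus $g$.

\begin{proposition}\label{Flat_prp}
For $r\in\{2,3\}$ and every $g\ge2$, there is a unimodular flat lattice bundle $\cV_{r,g}\to\Si_g$ of real rank $2r$ with $\langle c_1(\cV_{r,g}),[\Si_g]\rangle=r(g-1)$.
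\end{proposition}

This is the largest degree allowed by the Milnor-Wood inequality. Toledo found such representations into $\Sp(4m,\Z)$; see \cite{BILW}. Audibert's construction \cite{Au} excludes $\Sp(6,\Z)$, the case we need most, so we give a direct argument. It uses the group
$$
\Gamma=\big\langle\alpha,\beta\ \big|\ [\alpha,\beta]^2\big\rangle,
$$
whose representations with a diagonal generator were studied by Magnus \cite{Ma}.

The group $\Gamma$ is the orbifold fundamental group of a torus with one cone point of order $2$. This orbifold has Euler characteristic $-\frac12$. The assignment $\alpha\mapsto(1234)$, $\beta\mapsto(13)$ defines a transitive action of $\Gamma$ on four points, in which $[\alpha,\beta]$ acts by $(13)(24)$. The corresponding four-fold cover has no cone points and has Euler characteristic $-2$. We thus obtain a subgroup $\pi_1(\Si_2)\subset\Gamma$.

If $A,B\in\SL_2$ and $\tr[A,B]=0$, then $[A,B]^2=-1$. Such a pair therefore defines a homomorphism from $\Gamma$ to $\SL_2/\{\pm1\}$. A direct computation gives
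\begin{equation}\label{Trace_e}
\tr[A,B]=2-bc\,(t-t^{-1})^2\qquad\text{for}\quad
A=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\quad
B=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2 .
\end{equation}

\begin{lemma}\label{Euler_lmm}
Suppose $A,B\in\SL_2(\R)$, $|\tr A|>2$, and $\tr[A,B]=0$. Then the resulting homomorphism $\pi_1(\Si_2)\to\operatorname{PSL}_2(\R)$ has Euler number $\pm2$.
\end{lemma}

\begin{proof}
Changing the signs of $A,B$ and conjugating in $\operatorname{GL}_2(\R)$ do not affect the absolute value of the Euler number. We may thus assume that $A$ is as in (\ref{Trace_e}) with $t>1$. Then $bc=2(t-t^{-1})^{-2}>0$ and $ad=1+bc>0$. After replacing $B$ by $-B$ and conjugating by $\operatorname{diag}(1,-1)$ if necessary, all entries of $B$ are positive. Such pairs are parametrized by $(t,a,b)\in(1,\infty)\times(0,\infty)^2$. This set is connected, so the absolute value of the Euler number is the same for all pairs in the lemma.

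The holonomy of a hyperbolic structure on the orbifold is one such pair. Indeed, $\alpha$ has infinite order in a cocompact Fuchsian group and $[\alpha,\beta]$ has order $2$. Its restriction to $\pi_1(\Si_2)$ uniformizes $\Si_2$, and so has Euler number $\pm2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Flat_prp}]
Let
$$
f=x^2-x-1\quad\text{if }r=2,\qquad f=x^3+x^2-2x-1\quad\text{if }r=3.
$$
Both polynomials are irreducible. Each has one root in $(0,\infty)$ and one in $(-1,0)$, and the cubic has a third in $(-\infty,-1)$. Let $\mathfrak o=\Z[u]$ with $f(u)=0$, and let $\sigma_1,\dots,\sigma_r\colon\mathfrak o\to\R$ be the embeddings. Since $f(0),f(1),f(-1)\in\{\pm1\}$, the elements $u$, $u-1$, and $u+1$ are units. Hence so is $u-u^{-1}$. Define elements of $\SL_2(\mathfrak o)$ by
$$
A=\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix},\qquad
B=\begin{pmatrix}1&1\\c&1+c\end{pmatrix},\qquad c=2(u-u^{-1})^{-2}.
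$$
By (\ref{Trace_e}), $\tr[A,B]=0$. We get a homomorphism $\pi_1(\Si_2)\to\SL_2(\mathfrak o)/\{\pm1\}$. By Lemma~\ref{Euler_lmm}, its composition with each $\sigma_j$ has Euler number $\pm2$.

Lift the four standard generators of $\pi_1(\Si_2)$ to $\SL_2(\mathfrak o)$. The product of the two commutators is $\pm1$. The sign can be read after applying $\sigma_1$, and it is $+1$ because the Euler number is even. So $\pi_1(\Si_2)$ acts on
$$
\Lambda=\mathfrak o^2\subset V=\Lambda\otimes_\Z\R=\bigoplus_{j=1}^r\R^2 .
$$
The associated flat bundle $\cV$ is a sum of $r$ plane bundles. The Euler number of a plane bundle is half that of its projectivization, so each summand has Euler number $\pm1$.

For a unit $\epsilon\in\mathfrak o$, define an invariant alternating form by
$$
\Om(x,y)=\operatorname{Tr}\Big(\frac{\epsilon\,\det(x,y)}{f'(u)}\Big)
=\sum_{j=1}^r\sigma_j\Big(\frac{\epsilon}{f'(u)}\Big)\det(\sigma_jx,\sigma_jy).
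$$
The dual of $\mathfrak o$ under the trace form is $f'(u)^{-1}\mathfrak o$, so $\Om$ is unimodular on $\Lambda$. By the location of the roots, products of the units $-1$, $u$, and $u+1$ realize all $2^r$ patterns of signs under $(\sigma_j)$. We can therefore choose $\epsilon$ so that each plane bundle, oriented by $\Om$, has Euler number $+1$. Then $\cV$ has degree $r$. Let $\cV_{r,g}$ be its pullback to a connected $(g-1)$-fold cover $\Si_g\to\Si_2$.
\end{proof}

\section{Prescribing the dual complex}\label{Universal_s}
\subsection{Projective pairs}
Let $B$ be a projective manifold and $E=\bigcup E_i$ an SNC divisor. We say that $(B,E)$ is \textbf{admissible} if every non-empty $E_I$, including $E_\emptyset=B$, is connected and of positive dimension. We refer to these $E_I$ as the \textbf{strata}.

\begin{lemma}\label{Blowup_lmm}
Every non-empty finite simplicial complex $K$ of dimension $d$ is the dual complex of an admissible pair of complex dimension $m=d+2$.
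\end{lemma}

\begin{proof}
Start with hyperplanes $E_i\subset\P^m$ in general position, one for each vertex of $K$. The non-empty $E_I$ are connected and the dual complex contains $K$.

Suppose a pair has these two properties, and $E_S\ne\emptyset$ for some non-empty $S\notin K$. Then $|S|\ge2$. Blow up $E_S$ and keep only the strict transforms $\widetilde E_i$. In local coordinates with $E_i=\{x_i=0\}$, consider the chart in which the exceptional divisor is $\{x_s=0\}$, for some $s\in S$. In this chart, $\widetilde E_s$ is empty, $\widetilde E_i=\{x_i/x_s=0\}$ for $i\in S-\{s\}$, and $\widetilde E_i=\{x_i=0\}$ for $i\notin S$. Hence $\bigcup\widetilde E_i$ is an SNC divisor. The intersection $\widetilde E_I$ is empty if $I\supset S$; otherwise it is the strict transform of $E_I$, and so is connected if $E_I$ is.

This step deletes exactly the simplices containing $S$, none of which is in $K$. After finitely many steps the dual complex is $K$. Each stratum then has dimension at least $m-(d+1)=1$.
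\end{proof}

\subsection{Covers with connected strata}
We use two classical results on morphisms $h_i\colon Z_i\to\P^m$, $i=1,2$, from connected projective manifolds.
\begin{itemize}[leftmargin=*]
\item (Kleiman \cite{Kl}) After composing $h_1$ with a general automorphism of $\P^m$, the scheme $Z_1\times_{\P^m}Z_2$ is empty or smooth of dimension $\dim Z_1+\dim Z_2-m$.
\item (Fulton-Hansen \cite{FH}) If $\dim h_1(Z_1)+\dim h_2(Z_2)>m$, then $Z_1\times_{\P^m}Z_2$ is connected.
\end{itemize}

\begin{lemma}\label{Pencils_lmm}
For every admissible pair $(B,E)$ of dimension $m$, there are an admissible pair $(B',E')$ of dimension $m$ with the same dual complex and a finite morphism
$$
p=(p_1,\dots,p_m)\colon B'\lra(\P^1)^m
$$
such that each $p_j$ is non-constant on each stratum.
\end{lemma}

\begin{proof}
Choose a finite morphism $B\to\P^m$ and compose it with a general automorphism of $\P^m$. Let $(\P^1)^m\to\P^m$ be the quotient by the symmetric group $S_m$. Put
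$$
B'=B\times_{\P^m}(\P^1)^m,\qquad E'_I=E_I\times_{\P^m}(\P^1)^m .
$$
For each stratum $E_I$, the scheme $E'_I$ is non-empty because the quotient map is surjective. It is smooth of dimension $\dim E_I$ by Kleiman's theorem. It is connected by the Fulton-Hansen theorem, since $\dim E_I>0$. As $E'_I$ is the scheme-theoretic intersection of the $E'_i$ with $i\in I$, the divisor $E'$ is SNC. So $(B',E')$ is admissible with the same dual complex.

The projection $p$ is a base change of a finite morphism, so it is finite. Hence some $p_j$ is non-constant on a given stratum $E'_I$. The group $S_m$ acts on $E'_I$ and permutes the maps $p_j$ transitively, so all of them are non-constant.
\end{proof}

\begin{lemma}\label{Double_lmm}
Let $(B,E)$ be admissible and $L$ a line bundle on $B$. Suppose $R\in|2L|$ is a smooth divisor that is transverse to every stratum and meets every stratum. Let $\nu\colon\widehat B\to B$ be the associated double cover and $\widehat E=\nu^{-1}(E)$. Then $(\widehat B,\widehat E)$ is admissible with the same dual complex, and
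$$
K_{\widehat B}+\widehat E\sim\nu^*(K_B+E+L).
$$
\end{lemma}

\begin{proof}
Near a point of $R$, the cover extracts the square root of a coordinate other than those defining $E$. So $\widehat B$ is smooth and $\widehat E=\nu^*E$ is SNC. Each $\widehat E_I\to E_I$ is a double cover of a connected manifold with non-empty branch locus, so $\widehat E_I$ is connected. The last claim is the Hurwitz formula.
\end{proof}

For a map $f$ to a closed connected Riemann surface, we write $[f]$ for the pullback of the positive generator of $H^2(\,\cdot\,,\Z)$.

\begin{proposition}\label{Cover_prp}
For every admissible pair $(B,E)$ of dimension $m$, there are an admissible pair $(Y,E_Y)$ of dimension $m$ with the same dual complex, curves $C_1,\dots,C_m$ of some genus $g\ge2$, and a finite morphism $(f_1,\dots,f_m)\colon Y\to C_1\times\dots\times C_m$ such that
\begin{equation}\label{KY_e}
c_1(K_Y+E_Y)=3(g-1)\sum_{j=1}^m[f_j]\in H^2(Y,\Z).
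\end{equation}
\end{proposition}

\begin{proof}
Let $(B',E')$ and $p$ be as in Lemma~\ref{Pencils_lmm}. Put $H_j=p_j^*\cO(1)$ and $H=\sum H_j$. We use the same symbols $p_j,H_j,H$ for their pullbacks to covers of $B'$.

Since $p$ is finite, $H$ is ample. Choose $M>0$ such that $L=MH-K_{B'}-E'$ is very ample. By Bertini's theorem, a general $R\in|2L|$ satisfies the hypotheses of Lemma~\ref{Double_lmm}. We obtain an admissible pair $(Y^0,E^0)$ with
$$
K_{Y^0}+E^0\sim MH.
$$

Set $g=2M+5$. We define $(Y^j,E^j)$ inductively for $j=1,\dots,m$. Every stratum of $(Y^{j-1},E^{j-1})$ surjects onto the corresponding stratum of $(B',E')$, so $p_j$ maps it onto $\P^1$. Choose $2g+2$ points of $\P^1$ that are regular values of $p_j$ on every stratum. Their preimage is a divisor in $|2(g+1)H_j|$ that satisfies the hypotheses of Lemma~\ref{Double_lmm}. Let $(Y^j,E^j)$ be the double cover. Then
$$
Y^j=Y^{j-1}\times_{\P^1}C_j,
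$$
where $C_j\to\P^1$ is the hyperelliptic curve of genus $g$ branched at the chosen points.

Let $(Y,E_Y)=(Y^m,E^m)$, and let $f_j\colon Y\to C_j$ be the induced maps. The map $(f_1,\dots,f_m)$ is finite because its composition with the projection to $(\P^1)^m$ is finite. By Lemma~\ref{Double_lmm},
$$
K_Y+E_Y\sim(M+g+1)H .
$$
On $Y$ we have $c_1(H_j)=2[f_j]$. Since $2(M+g+1)=3(g-1)$, this proves (\ref{KY_e}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Universal_thm}]
Apply Proposition~\ref{Cover_prp} to the pair given by Lemma~\ref{Blowup_lmm}, so that $m=d+2$. The class $\sum[f_j]$ is the pullback of an ample class by a finite morphism, so it contains a K\"ahler form $\om_Y$. It vanishes on $\pi_2(Y)$, because the curves $C_j$ are aspherical.

Identify each $C_j$ with $\Si_g$ by an orientation-preserving diffeomorphism, and put
$$
\cV=\bigoplus_{j=1}^mf_j^*\cV_{3,g},\qquad X=T(\cV),\qquad D=\pi^{-1}(E_Y).
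$$
By Proposition~\ref{Flat_prp} and (\ref{KY_e}), we have $c_1(\cV)=c_1(K_Y+E_Y)$. By Lemma~\ref{Torus_lmm}, $(X,D,\om)$ is a symplectic log Calabi-Yau pair with dual complex $K$, and $[\om]$ vanishes on $\pi_2(X)$. Its real dimension is $2m+6m=2(4d+8)$. For larger $n$, take the product with a symplectic torus.
\end{proof}

\begin{remark}
The composition $X\to Y\to B$ is surjective and $J$-holomorphic. Thus every admissible projective pair, even one of log general type, is dominated by a symplectic pair with the same dual complex for which (\ref{c1_e}) vanishes.
\end{remark}

\section{Pairs with maximal boundary}\label{Degenerate_s}
Throughout this section, $q=n-1\ge3$. We insert maximally degenerate fibers into a flat $T^{2q}$-bundle. This lowers the first Chern class by a fixed amount, which we recover by raising the genus of the base.

\subsection{A projective degeneration}
Let $S\to\P^1$ be the elliptic modular surface of level $4$ \cite{Sh}. It is a projective K3 surface with a section, and its singular fibers are six cycles of four smooth rational curves. The following is a standard resolution of its fiber powers.

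\begin{lemma}\label{W_lmm}
There is a projective manifold $\pi\colon W\to\P^1$, isomorphic to the $q$-fold fiber product of $S$ away from the singular fibers, such that
\begin{enumerate}[label=$(\arabic*)$,leftmargin=*]
\item each singular fiber is a reduced SNC divisor whose dual complex is a triangulated $T^q$;
\item $K_{W/\P^1}\cong\pi^*\cO(2q)$;
\item some K\"ahler form $\om_W$ restricts on each smooth fiber to the class of the product principal polarization.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_0$ be the fiber product. Near a singular fiber it is given by equations $x_iy_i=t$, one for each factor at a node. With the singular fibers as boundary, it is a toroidal embedding without self-intersection. For each singular fiber, its cone complex is the cone over the cubical complex $(\R/4\Z)^q$, placed at height $1$. The height is the order of vanishing of $t$.

We use the following facts from \cite[Ch.~II]{KKMS}. A continuous integral piecewise linear function, convex on each cone, defines a projective birational modification. Its cones are the domains of linearity of the function. It is an isomorphism over the strata whose cones are not subdivided, and it has a relatively ample divisor supported on the boundary. If the new cones are unimodular, the modification is smooth with SNC boundary.

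Let $\xi_i\in[0,1]$ be the distance from the $i$-th coordinate of $(\R/4\Z)^q$ to $2\Z$. The function $\sum_{i<j}|\xi_i-\xi_j|$ is continuous, and it is convex on each unit cube. Its domains of linearity cut each cube into $q!$ unimodular simplices with no new vertices. Let $\nu\colon W\to W_0$ be the corresponding modification. All rays have their primitive generators at height $1$, so (1) holds.

There are no new rays, so $\nu$ contracts no divisor. Hence, outside a subset of codimension at least $2$, $W$ agrees with the locus where $W_0\to\P^1$ is smooth. There, $K_{W/\P^1}$ is the tensor product of the $q$ pullbacks of $K_{S/\P^1}$. Since $K_S$ is trivial, $K_{S/\P^1}$ is the pullback of $\cO(2)$. This proves (2).

Let $A$ be the sum of the $q$ pullbacks to $W_0$ of an ample class on $S$. A large multiple of $\nu^*A$, plus a divisor supported on the singular fibers, is ample on $W$. It restricts on smooth fibers to a positive multiple of the product principal polarization. Rescaling gives (3).
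\end{proof}

Let $\Delta=\{|t|<1\}\subset\P^1$ be a coordinate disc of regular values. Over it, $S$ has the form $(\Delta\times\C)/(\Z+\tau(t)\Z)$ with $\tau$ holomorphic and $\operatorname{Im}\tau>0$. The real coordinates $(a,b)\mapsto a+b\tau(t)$ in each factor identify
\begin{equation}\label{Triv_e}
W|_\Delta\cong\Delta\times(\R^{2q}/\Z^{2q}).
\end{equation}
The constant sections are holomorphic. So the complex structure of $W|_\Delta$ has the form (\ref{J_e}), for a family $J_t$ of linear complex structures compatible with $\Om=\sum da_i\wedge db_i$. By Lemma~\ref{W_lmm}(3), there is a $1$-form $\beta$ on $W|_\Delta$ with
\begin{equation}\label{beta_e}
\om_W=\Om+d\beta .
\end{equation}

\subsection{Gluing}
\begin{proof}[Proof of Theorem~\ref{Connected_thm}]
Let
$$
g=1+k+\ell+2q\ell\ge2,\qquad \cV=\cV_{3,g}\oplus\R^{2q-6}\lra\Si_g,
$$
where the trivial summand carries the standard lattice and form. Fix a complex structure on $\Si_g$ and $\ell$ disjoint coordinate discs $\{|t'|<1\}$. Since $\cV$ is unimodular, it has a flat trivialization over each disc with fiber $(\R^{2q},\Z^{2q},\Om)$.

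\medskip\noindent
\textbf{The manifold.} Take one copy of $W$ for each disc. Remove the part of $T(\cV)$ over $\{|t'|\le\frac18\}$ and the part of $W$ over $\{|t|\le\frac18\}$. Glue the parts over the annuli $\{\frac18<|t'|<\frac12\}$ and $\{\frac18<|t|<\frac12\}$ by $tt'=\frac1{16}$ on the base, and by the identity on the fibers, using (\ref{Triv_e}). We obtain a closed connected manifold with a map
$$
\pi\colon X\lra\Si
$$
to a Riemann surface of genus $g$.

The space $\mathcal J$ of $\Om$-compatible complex structures on $\R^{2q}$ is contractible. So we can choose $J_\cV$ on $\cV\to\Si_g$ to agree with $J_t$ over the annuli. Then (\ref{J_e}) and the complex structure of $W$ glue to an almost complex structure $J$ on $X$, and $\pi$ is $J$-holomorphic.

\medskip\noindent
\textbf{The symplectic form.} Let $\chi\colon\Delta\to[0,1]$ be a smooth function that equals $0$ for $|t|\le\frac12$ and $1$ for $|t|\ge\frac34$. Define $\eta$ to be $\Om$ on the flat part of $X$. On each copy of $W$, define it to be $\Om+d(\chi\beta)$ over $\Delta$ and $\om_W$ elsewhere. By (\ref{beta_e}), this is a well-defined closed form. On the fibers over $\Delta$ it restricts to $(1-\chi)\Om+\chi\om_W$. Hence $\eta$ tames $J$ on $\ker d\pi$ everywhere. By Lemma~\ref{Thurston_lmm}(1), $J$ is tamed by a symplectic form $\om$.

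\medskip\noindent
\textbf{The Chern class.} On the flat part, $K_X\otimes\pi^*K_\Si^{-1}$ is the pullback of $\det_\C\cV^*$. On each copy of $W$, it is the pullback of $\pi_*K_{W/\P^1}=\cO(2q)$. Over the annuli, both line bundles consist of the translation-invariant complex volume forms on the fibers. So they glue to a line bundle $\lambda$ on $\Si$ with
$$
K_X\cong\pi^*(K_\Si\otimes\lambda).
$$
Over the full discs $\{|t|<1\}$ and $\{|t'|<1\}$, both line bundles are pulled back from the same line bundle on $\mathcal J$. A nowhere vanishing section of the latter trivializes them compatibly with the gluing. Therefore the degrees add, and $\deg\lambda=-3(g-1)+2q\ell$. We conclude that
$$
c_1(TX)=\big(2-2g+3(g-1)-2q\ell\big)[\pi]=(k+\ell)[\pi]\in H^2(X,\Z).
$$
Let $D$ be the union of $k$ smooth fibers and one singular fiber from each copy of $W$. It is a $J$-holomorphic SNC divisor. Its fibers are reduced, so $\sum\PD(D_i)=(k+\ell)[\pi]$. Thus $(X,D,\om)$ is a symplectic log Calabi-Yau pair, and (1) follows from Lemma~\ref{W_lmm}(1).

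\medskip\noindent
\textbf{Spheres.} If $u\colon\P^1\to X$ is $J$-holomorphic, then $\pi\circ u$ is constant, because $g\ge2$. The smooth fibers are tori, so a non-constant $u$ has image in one of the finitely many singular fibers. Hence $X$ is not uniruled. If $\ell=0$, the universal cover of $X=T(\cV)$ is contractible.
\end{proof}

\section{Pairs with many components}\label{Kummer_s}
The second Betti number of $T(\cV)$ grows with the genus of the base, through the term $H^1(\Si_g,\cV^*)$ of the Leray spectral sequence. To remove this term, we replace the tori by Kummer surfaces.

\begin{proof}[Proof of Theorem~\ref{Shokurov_thm}]
Let $g\ge2$ and $\cV=\cV_{2,g}$, with a compatible complex structure. The fibers of $T(\cV)\to\Si_g$ are then abelian surfaces, principally polarized by $\Om$. Blow up the sixteen $2$-torsion points of each fiber and divide by $\pm1$. Near these points, this replaces $\cV/\{\pm1\}$ by the square of the tautological line bundle over $\P(\cV)$. We obtain a smooth fiber bundle $Q\to\Si_g$ of Kummer K3 surfaces with smoothly varying complex structures.

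A nonzero holomorphic $2$-form on an abelian surface induces a nowhere vanishing one on its Kummer surface. Hence the determinant of the vertical tangent bundle of $Q$ is the pullback of $\det_\C\cV$, which has degree $2g-2$.

We next find a class on $Q$ that is K\"ahler on every fiber. Let $e$ be the class dual to the exceptional locus of the fiberwise blowup. On a fiber it restricts to the sum $e_1+\dots+e_{16}$ of the exceptional classes. By the theorem of Lefschetz, $3[\Om]$ is very ample on each abelian surface. So each $3[\Om]-e_i$ is nef, and hence $48[\Om]-e$ is nef on each fiber. Also, on each fiber, $[\Om]-\delta e$ is ample for all sufficiently small $\delta>0$. By convexity, $[\Om]-\frac1{49}e$ is ample on every fiber. This class is invariant under $\pm1$, so it is the pullback of a class $a\in H^2(Q,\R)$. Ampleness descends along finite surjective morphisms, so $a$ is K\"ahler on every fiber.

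Let $\pi\colon X=Q\times_{\Si_g}Q\to\Si_g$, so that $\dim_\R X=10$. Choose a complex structure on $\Si_g$ and a horizontal distribution on $X$. With the complex structures on the fibers, these define an almost complex structure $J$ for which $\pi$ is holomorphic. Lemma~\ref{Thurston_lmm}, applied to the sum of the two pullbacks of $a$, gives a symplectic form $\om$ taming $J$. We have
$$
c_1(TX)=\big(2-2g+2(2g-2)\big)[\pi]=(2g-2)[\pi].
$$
So the union $D$ of $2g-2$ fibers makes $(X,D,\om)$ a symplectic log Calabi-Yau pair. The fiber is a product of two K3 surfaces, with $b_1=0$ and $b_2=44$. The Leray spectral sequence gives $b_2(X)\le1+44=45$. Since $g$ is arbitrary, this proves the case $n=5$.

For $n\ge6$, let $\partial\P^{n-5}$ be the union of the coordinate hyperplanes, and take
$$
X'=X\times\P^{n-5},\qquad D'=(D\times\P^{n-5})\cup(X\times\partial\P^{n-5}).
$$
With the product form, this is a symplectic log Calabi-Yau pair with $b_2(X')\le46$. The divisor $D'$ is connected and has $2g+n-6$ irreducible components.
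\end{proof}

\end{document}
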